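\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\G}{\Gamma}
\newcommand{\CPM}{\mathrm{CPM}}
\newcommand{\TCPM}{\mathrm{TCPM}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mb}{\mathbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{center}
{\Large\textbf{Large vertex-stabilizers in tetravalent half-arc-transitive graphs\\[1mm]
and the extremal role of the Gardiner-Praeger graphs}}
\end{center}
\begin{center}
Claude\\
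Autonomous unpublished manuscript
\end{center}

\hrule

\begin{abstract}
Suppose that a group $G$ of automorphisms of a connected tetravalent graph of order $n$ is
transitive on the vertices and on the edges, but not on the arcs. The vertex-stabilizers in $G$
then have order $2^s$ for some $s$, and the graph decomposes into alternating cycles of a common
length $2r$, where $r$ is called the {\em radius}. Spiga and Verret proved that
$n \geq s2^{s+2}$, apart from the Praeger-Xu graphs and finitely many others.

We show that the correct base of this exponential bound depends on the radius, and we determine it
for every odd radius and for all but finitely many even radii. For $s \geq 2$ we have
$n \geq 45^{s/4}$ if $r = 3$, $n \geq r^s$ if $r \geq 5$ is odd, and $n \geq (r/2)^s$ if $r$ is even
and large. None of these bases can be increased.

For odd $r \geq 5$ we also classify the graphs that come close to the bound: either
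$n \geq (7r/6)^s$, or the graph belongs to an explicit family of generalized Gardiner-Praeger graphs.
It follows that for odd $r \geq 5$ other than $9$ and $15$ the smallest possible order is exactly
$sr^s$, and that it is attained only by a Gardiner-Praeger graph. The proofs use neither a computer
nor the classification of finite simple groups.
\end{abstract}

\hrule

\begin{quotation}
\noindent{\em\small Keywords: tetravalent; half-arc-transitive; vertex-stabilizer; alternating cycle;
radius; $\CPM$ graph}
\end{quotation}

\section{Introduction}
\label{sec:Intro}

How large a vertex-stabilizer can be is one of the oldest questions about symmetric graphs.
Tutte~\cite{Tut47} answered it for cubic arc-transitive graphs, where its order is at most $48$. In
valence four there is no absolute bound, and one has to compare the stabilizer with the order of the
graph. We do this for {\em $G$-half-arc-transitive} graphs, that is, for graphs $\G$ with a group
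$G \leq \Aut(\G)$ which is transitive on the vertices and on the edges, but not on the arcs. If this
holds for $G = \Aut(\G)$, the graph is called {\em half-arc-transitive}.

Let $\G$ be connected, tetravalent and $G$-half-arc-transitive, and let $n$ be its order. The
vertex-stabilizers are $2$-groups, say of order $2^s$. They were described by Maru\v si\v c and
Nedela~\cite{MarNed01}, and Zhou~\cite{Zho25} recently showed that every group allowed by this
description occurs in a half-arc-transitive graph. In the Praeger-Xu graphs~\cite{PraXu89} the
number $2^s$ can be exponential in $n$. Improving on~\cite{PotVer10}, Spiga and
Verret~\cite{SpiVer16} proved that every other graph with more than $8100$ vertices satisfies
\begin{equation}
\label{eq:SV}
 n \geq s2^{s+2}.
\end{equation}
Their proof depends on the classification of finite simple groups, as does that of the corresponding
theorem for arc-transitive graphs~\cite{PotSpiVer15b}. The bound~\eqref{eq:SV} made it possible to
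list all the graphs in question up to order $1000$~\cite{PotSpiVer15}.

A second line of research was opened by Maru\v si\v c~\cite{Mar98}. The group $G$ preserves an
orientation of $\G$ in which each vertex has two in-neighbors and two out-neighbors. The cycles on
which consecutive edges have opposite orientations are the {\em $G$-alternating cycles}. They all have
the same length, half of which is the {\em $G$-radius} $r$. The tightly attached graphs, in which two
intersecting alternating cycles share $r$ vertices, have been
classified~\cite{Mar98,MarPra99,Spa08,Wil04}. Much less is known about the loosely attached ones, in
which they share a single vertex, although the general theory reduces largely to
them~\cite{RamSpa19}.

The two lines meet in an observation of Miklavi\v c, \v Sparl and Wilson~\cite{MikSpaWil}. These
authors determined the symmetries of the $\CPM$ graphs, a generalization of the graphs of Gardiner and
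Praeger~\cite{GarPra94} which was introduced in~\cite{PotWil}. They noticed that the census
from~\cite{PotSpiVer15} contains just five half-arc-transitive graphs with odd radius and $s \geq 2$,
and that all five are $\CPM$ graphs. This raises two questions. How does the radius restrict the
order of the stabilizer? And is there a reason why the small examples of odd radius are $\CPM$ graphs?
\medskip

In this paper we answer both questions, the first one up to a constant factor in the base for finitely
many even radii and exactly for all other radii. We prove that for $s \geq 2$
$$
 n \geq \begin{cases}
 45^{s/4} & \text{if } r = 3,\\
 r^s & \text{if } r \geq 5 \text{ is odd},\\
 (r/2)^s & \text{if } r \text{ is even, and either } r \geq 12^7 \text{ or } \gcd(r/2,6) = 1,
 \end{cases}
$$
and that for each such $r \geq 3$ there are infinitely many graphs exceeding the bound by a factor of
at most $4s$ (see Theorem~\ref{the:base}). For the remaining even radii we obtain
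$n \geq (r/20)^s$, and $n \geq (r/2)^s$ if the stabilizers are abelian.

For odd radius we prove considerably more. If $r \geq 5$, then either $\G$ is a {\em twisted $\CPM$
graph} (a slight extension of the $\CPM$ family, see Construction~\ref{con:TCPM}), or
$$
 n \geq (7r/6)^s
$$
(see Theorem~\ref{the:main}). The twisted $\CPM$ graphs are thus separated from all other graphs of the
same radius by an exponential gap. If the stabilizers are abelian, which is automatic when
$3 \nmid r$, we determine the width of this gap: the other graphs satisfy $n \geq (r\sqrt{p})^s$, where
$p$ is the smallest prime divisor of $r$, and this base is again best possible (see
Theorem~\ref{the:abelian}). As a consequence we identify the unique smallest graph for given odd
$r \geq 5$ and $s \geq 2$, with finitely many pairs $(r,s)$ left open (see
Corollary~\ref{cor:smallest}).

The closest earlier result is in~\cite{SpiVer16}. It is shown there that $n \geq sq^s$ if $G$ has a
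semiregular abelian minimal normal $q$-subgroup, $q$ odd, whose quotient graph is a cycle. Graphs with
such a subgroup were described in~\cite{GarPra94,KuzMalPot18}. We assume nothing about the normal
subgroups of $G$. Instead, we bound $|G|$ from below along a chain of centralizers of involutions,
and in the extremal case an abelian normal subgroup emerges from the argument. The main work lies in
estimating the conjugacy classes of these involutions (Lemmas~\ref{le:twolines},~\ref{le:geometry}
and~\ref{le:classes}).

\section{Notational conventions}
\label{sec:prelim}

Graphs are finite and simple, and groups are finite and act on the right. We write $x^y = y^{-1}xy$
and $[x,y] = x^{-1}x^y$, and we denote the set of conjugates of $x$ under a subgroup $X$ by $x^X$. The
dihedral group of order $8$ is denoted by $D_8$. If an involution $a$ inverts an element $y$, then
$a^y = ay^2$, and so $a^{\la y\ra} = a\la y^2\ra$. We use this without further mention.

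Except in Section~\ref{sec:examples} we work under the following assumption.

\begin{assumption}
\label{as:1}
The graph $\G$ is connected, tetravalent and $G$-half-arc-transitive, and is endowed with one of its two
$G$-invariant orientations. Its order is $n$ and its $G$-radius is $r$. The stabilizer $H = G_v$ of a
vertex $v$ has order $2^s$, where $s \geq 2$.
\end{assumption}

Our only substantial outside tool is the following theorem of Maru\v si\v c and Nedela~\cite{MarNed01},
which rests on work of Glauberman~\cite{Gla71}. The form given here can be found in~\cite{PotVer10} and
in~\cite[Section~3.2]{PotSpiVer15}.

\begin{theorem}
\label{the:MN}
There exist an element $g \in G$ mapping $v$ to one of its out-neighbors and an involution $\tau_0 \in H$
such that, with $\tau_i = \tau_0^{g^i}$ for $i \in \ZZ$, each element of $H$ is uniquely of the form
$\tau_0^{\epsilon_0}\cdots\tau_{s-1}^{\epsilon_{s-1}}$ with $\epsilon_i \in \{0,1\}$. Let $d \leq s$ be the
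largest integer such that $\tau_i$ and $\tau_j$ commute whenever $|i-j| < d$, and let $e = s-d$. Then
$d \geq 2s/3$ and
\begin{equation}
\label{eq:comm}
 [\tau_i,\tau_j] \in \la \tau_{i+e},\ldots,\tau_{j-e}\ra \quad\text{whenever } d \leq j-i \leq s-1 .
\end{equation}
\end{theorem}

We keep this notation and set
$$
 K = H \cap H^g = \la\tau_1,\ldots,\tau_{s-1}\ra,\qquad L = \la H,H^g\ra,\qquad u = \tau_0\tau_s .
$$
The group $K$ fixes pointwise the alternating cycle through the arc $(v,v^g)$, while $\tau_0$ and $\tau_s$
act on this cycle as the reflections in $v$ and $v^g$. Thus $K$ is normal in $L$, the quotient $L/K$ is
dihedral of order $2r$, and $uK$ has order $r$.

Since $\G$ is connected, $G = \la H,g\ra$, and since $G$ is faithful, no nontrivial subgroup of $H$ is normal
in $G$. We may identify the vertices with the right cosets of $H$, in which case the out-neighbors of $Hw$
are the cosets $Hghw$ with $h \in H$. In particular, $n = |G|/2^s$.

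\begin{lemma}
\label{le:chain}
Let $a_1,\ldots,a_k \in G$ and let $X_1,\ldots,X_k$ be subgroups of $G$ such that each $X_j$ centralizes
$a_1,\ldots,a_{j-1}$. Then $|G| \geq |C_G(a_1,\ldots,a_k)|\prod_{j=1}^k |a_j^{X_j}|$.
\end{lemma}

\begin{proof}
The index of $C_G(a_1,\ldots,a_j)$ in $C_G(a_1,\ldots,a_{j-1})$ is the number of conjugates of $a_j$ under the
latter group, and this group contains $X_j$.
\end{proof}

\section{The extremal examples}
\label{sec:examples}

We begin with the graphs which show that our bounds are sharp.

\begin{construction}
\label{con:TCPM}
Let $m \geq 1$ and $t \geq 2$ be integers, let $r \geq 3$ be odd, and let $\lambda \in \ZZ_r^*$ satisfy
$\lambda^m = \pm 1$. Let $\mb{e}_0,\ldots,\mb{e}_{t-1}$ be the standard basis of $\ZZ_r^t$. The {\em twisted
$\CPM$ graph} $\TCPM(m,t,r;\lambda)$ has vertex-set $\ZZ_{mt}\times\ZZ_r^t$, and its edges, together with their
orientation, are given by
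$$
 (i,\mb{w}) \to (i+1,\ \mb{w} \pm \lambda^{\lfloor i/t\rfloor}\mb{e}_{i \bmod t}).
$$
\end{construction}

This graph is connected and has order $mtr^t$. The translations of $\ZZ_r^t$, the sign changes of single
coordinates and the map $(i,\mb{w}) \mapsto (i+1,(\lambda w_{t-1},w_0,\ldots,w_{t-2}))$ generate a
half-arc-transitive group with radius $r$ and with vertex-stabilizers isomorphic to $\ZZ_2^t$.

\begin{remark}
The graph $\CPM(m,t,r;q)$ of~\cite{MikSpaWil,PotWil} is defined in the same way, with $q^i$ in place of
$\lambda^{\lfloor i/t\rfloor}$. Dividing the $j$-th coordinate by $q^j$ shows that
$\CPM(m,t,r;q) \cong \TCPM(m,t,r;q^t)$. The only new feature is thus that $\pm\lambda$ need not be a $t$-th
power. For $\lambda = \pm1$ we obtain the $C^{\pm1}$ graphs of Gardiner and Praeger, who considered prime $r$.
\end{remark}

The other examples come from a standard wreath product construction.

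\begin{construction}
\label{con:wreath}
Let $X = \la Y,x\ra$, where $Y$ is a core-free $2$-subgroup with $|Y:Y\cap Y^x| = 2$ whose normal closure $N$
has index $2$ in $X$. For $k \geq 2$ let $\sigma$ be the cyclic shift of the coordinates in $X \wr \ZZ_k$, and let
$$
 H = Y^k,\qquad g = (x,1,\ldots,1)\sigma,\qquad G = \la H,g\ra .
$$
We consider the digraph on the right cosets of $H$ in $G$ with the arcs $Hw \to Hghw$, $h \in H$.
\end{construction}

The groups $H$ and $H^g$ differ in one coordinate only, in which $Y$ is replaced by $Y^x$. Moreover,
$g^k = (x,\ldots,x)$. It follows that $H$ is core-free, that its normal closure is $N^k$, and that $G/N^k$ is
cyclic of order $2k$. The digraph therefore has in-valence and out-valence $2$ and maps homomorphically onto a
directed cycle of length $2k \geq 4$. Its underlying graph is connected, tetravalent and
$G$-half-arc-transitive. It has order $2k|N:Y|^k$ and radius $|\la Y,Y^x\ra : Y|$.

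\begin{proposition}
\label{pro:examples}
For each $k \geq 2$ there exist pairs $(\G,G)$ as in Assumption~\ref{as:1} with the following parameters.
\begin{itemize}\itemsep = 0pt
\item[(i)] $r = 3$, $s = 4k$ and $n = (s/2)\,45^{s/4}$.
\item[(ii)] $r \geq 3$ is any odd integer, $s = 2k$, $H$ is abelian and $n = s(r\sqrt p)^s$, where $p$ is the
smallest prime divisor of $r$. As an oriented graph, $\G$ is not isomorphic to any $\TCPM(m,t,r;\lambda)$ with
$t \geq s$.
\item[(iii)] $r \geq 4$ is any even integer, $s = k$, $H$ is abelian and $n = 4s(r/2)^s$.
\end{itemize}
\end{proposition}

\begin{proof}
We apply Construction~\ref{con:wreath} three times.

(i) Let $X$ be the automorphism group of Tutte's $8$-cage, a cubic bipartite $5$-arc-regular graph with $45$
edges~\cite{Tut47}. Let $Y$ be the stabilizer of an arc $(a,b)$, and let $x$ map $(a,b)$ to an arc $(b,c)$ with
$c \neq a$. Then $|Y| = 16$, the group $\la Y,Y^x\ra = X_b$ has order $48$, and $N$ is the subgroup preserving
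both parts of the bipartition. Thus $|N:Y| = 45$.

(ii) Let $P$ be the group of order $r^2p$ generated by two elements $y$ and $z$ of order $r$ whose commutator is
central and of order $p$. Let $a$ be the automorphism of $P$ inverting $y$ and fixing $z$, and let $\varphi$ be
the one interchanging $y$ and $z$. Take $X = P \rtimes \la a,\varphi\ra$, $Y = \la a,a^\varphi\ra \cong \ZZ_2^2$ and
$x = \varphi y$. Then $Y\cap Y^x = \la a^\varphi\ra$, $\la Y,Y^x\ra = \la y\ra Y$ and $N = PY$, which gives the stated
parameters.

Suppose that $\G \cong \TCPM(m,t,r;\lambda)$ with $t \geq s$. Then $\G$ has a homomorphism onto a directed cycle
of length $mt$. As $\G$ is connected, this homomorphism is unique up to rotation, and so $G$ acts on the cycle as
a transitive group of rotations, with $H$ acting trivially. Hence $mt$ divides $|G:N^k| = s$. But then $m = 1$,
$t = s$ and $n = sr^s$, a contradiction.

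(iii) Let $X$ be the dihedral group of order $4r$, generated by involutions $y$ and $x$, and let $Y = \la y\ra$.
Then $N$ is dihedral of order $2r$, and we obtain a graph of radius $r$ and order $2kr^k$. Let $w = yy^x$ and let
$M$ consist of the elements of $\la w^{r/2}\ra^k$ with an even number of nontrivial coordinates. Then $M$ is
normal in $G$, has order $2^{k-1}$, lies in $N^k$ and meets $\la H,H^g\ra$ trivially.

If $h \in H$ is nontrivial in some coordinate, then its commutator with the copy of $w$ in this coordinate is the
copy of $w^{\pm2}$, which is not in $HM$. Thus $HM/M$ is core-free in $G/M$. Passing to $G/M$ therefore preserves
$r$ and $s$ and divides the order by $2^{k-1}$.
\end{proof}

For $k = 2$ the parameters in (i) are those of the largest exception to~\eqref{eq:SV} found in~\cite{SpiVer16},
which has $8100$ vertices.

\section{Graphs of arbitrary radius}
\label{sec:general}

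If $H$ is abelian, then $K$ is central in $L$. We first show that in general the action of $u$ on $K$ is still
almost trivial.

\begin{lemma}
\label{le:action}
There exists $\kappa \in \{4,6\}$ such that $u^\kappa$ centralizes $K$. Moreover, $[K,\la u^2\ra]$ is a central
subgroup of $K$ of order at most $4$.
\end{lemma}

\begin{proof}
We may assume that $H$ is nonabelian, so that $e \geq 1$ and $d \geq 2e$. Let
$M = \la\tau_{e+1},\ldots,\tau_{d-1}\ra$ and $W = \la\tau_e,M,\tau_d\ra$. Then $W$ is an elementary abelian central
subgroup of $K$. The element $\tau_0$ centralizes $\la\tau_e,M\ra$ and $\tau_s$ centralizes $\la M,\tau_d\ra$.
By~\eqref{eq:comm} the maps $\alpha\colon k \mapsto [k,\tau_0]$ and $\beta\colon k \mapsto [k,\tau_s]$ are
homomorphisms from $K$ to $W$ with
$$
 K\alpha \leq \la\tau_e,M\ra\quad\text{and}\quad K\beta \leq \la M,\tau_d\ra .
$$

The homomorphisms from $K$ to $W$ form a ring of characteristic $2$ under the pointwise operation and composition.
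We adjoin an identity and let $1+f$ stand for the map $k \mapsto k\cdot(kf)$. Such maps compose as the notation
suggests. Then $\alpha^2 = \beta^2 = 0$, and $u$ acts on $K$ as $\bar u = (1+\alpha)(1+\beta)$. The element
$\theta = \alpha\beta+\beta\alpha$ commutes with $\alpha$ and $\beta$ and equals $\bar u+\bar u^{-1}$, and so
\begin{equation}
\label{eq:quadratic}
 \bar u^2 = 1+\theta\bar u .
\end{equation}
Both $\alpha$ and $\beta$ vanish on $M$, so that $K\theta \leq \la\tau_e\beta,\tau_d\alpha\ra$. This group is
central in $K$ and has order at most $4$. By~\eqref{eq:quadratic} the element $u^2$ acts trivially on
$K/K\theta$, which proves the second claim.

Write $\tau_d\alpha \in \tau_e^{\epsilon}M$ and $\tau_e\beta \in \tau_d^{\epsilon'}M$, and let
$\delta = \epsilon\epsilon' \in \{0,1\}$. Then $(\alpha\beta)^2 = \delta\alpha\beta$ and
$(\beta\alpha)^2 = \delta\beta\alpha$, whence $\theta^2 = \delta\theta$. If $\delta = 0$,
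then~\eqref{eq:quadratic} gives $\bar u^4 = 1$. If $\delta = 1$, it gives $\theta(1+\bar u+\bar u^2) = 0$, and so
$\bar u^6 = (1+\theta\bar u)^3 = 1+\theta\bar u(1+\bar u+\bar u^2) = 1$.
\end{proof}

The next lemma will compensate for the factor $\kappa$ when $H$ is nonabelian.

\begin{lemma}
\label{le:twolines}
Let $a$ and $b$ be commuting involutions of a group and let $y$ and $y'$ be elements of equal order. Suppose that
$a$ inverts $y$ and $y'$, while $b$ centralizes $y$ and inverts $y'$. If $y^2$ has order $\omega$, then
$|a^{\la y,y'\ra}| \geq \omega^{3/2}/2$.
\end{lemma}

\begin{proof}
The class in question contains the set $\ell = a\la y^2\ra$ of size $\omega$, so we may assume that $\omega > 4$.
For $z \in \la y^2\ra$ let $P(z)$ be the group of all elements of $\la y'^2\ra$ that are inverted by $z$.

Suppose that $w \in \la y'\ra$ and $(az)^w \in \ell$. Since $b$ centralizes $\ell$, conjugation by $b$ gives
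$(az)^{w^{-1}} = (az)^w$. Thus $w^2$ commutes with $az$, that is, $w^2 \in P(z)$. For given $z$ this holds for at
most $|P(z)||\la y'\ra|/\omega$ elements $w$. Counting the fibres of the map $(az,w) \mapsto (az)^w$ on
$\ell\times\la y'\ra$ we obtain
$$
 |a^{\la y,y'\ra}| \geq \omega\sum_{z\in\la y^2\ra}\frac1{|P(z)|}.
$$

It remains to see that the sum is at least $\sqrt\omega/2$. As $z^2$ centralizes $P(z)$, the $2$-part of $z$
inverts $P(z)$. If $4 \nmid \omega$, then at least half of the elements $z$ have odd order and so satisfy
$|P(z)| \leq 2$. The sum is then at least $\omega/4 \geq \sqrt\omega/2$.

If $4 \mid \omega$, let $z_0$ generate the Sylow $2$-subgroup of $\la y^2\ra$, and let $P = P(z_0)$ and
$P' = P(z_0^2)$. Then $P(z) \leq P$ for one half of the elements $z$, and $P(z) \leq P'$ for a further quarter.
Since $z_0^2$ centralizes $P$, we have $|P\cap P'| \leq 2$, and so $|P||P'| \leq 2\omega$. The sum is thus at least
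$\omega/(2|P|)+\omega/(4|P'|) \geq 2\omega/\sqrt{8|P||P'|} \geq \sqrt\omega/2$.
\end{proof}

\begin{theorem}
\label{the:general}
Under Assumption~\ref{as:1} the following hold.
\begin{itemize}\itemsep = 0pt
\item[(i)] If $H$ is abelian, then $n \geq (r/\gcd(r,2))^s$.
\item[(ii)] If $H$ is nonabelian, then $n \geq (r/20)^s$ and $n \geq \bigl(\frac12(r/12)^{7/6}\bigr)^s$.
\item[(iii)] If $r_*$ is the largest divisor of $r$ coprime to $6$, then $n \geq r_*^s$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\kappa = 1$ if $H$ is abelian, and let $\kappa$ be as in Lemma~\ref{le:action} otherwise. The element
$y_j = (\tau_j\tau_{j+s})^\kappa$ is inverted by $\tau_j$ and centralizes $\tau_{j+1},\ldots,\tau_{j+s-1}$. The order
$\omega$ of $y_j^2$ is at least $r/\gcd(r,2\kappa)$. We apply Lemma~\ref{le:chain} to the sequence
$\tau_{s-1},\ldots,\tau_1,\tau_0$, using the subgroup $\la y_j\ra$ for the term $\tau_j$. This yields
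\begin{equation}
\label{eq:basic}
 |G| \geq |Z(H)|\,\omega^s ,
\end{equation}
which proves (i).

(ii) Here $\omega \geq r/12$, and $Z(H)$ contains $\la\tau_e,\ldots,\tau_{d-1}\ra$, which has order
$2^{d-e} \geq 2^{s/3}$. Thus~\eqref{eq:basic} gives $n \geq (2^{-2/3}r/12)^s \geq (r/20)^s$.

For the second bound we enlarge some of the subgroups. The commutator $[\tau_0,\tau_d]$ is a nontrivial product of
distinct elements from $\tau_e,\ldots,\tau_{d-e}$. Let $l$ and $l'$ be the smallest and the largest index that
occurs. Reversing the orientation of $\G$ replaces $g$ by $g^{-1}$, $\tau_i$ by $\tau_{s-1-i}$ and $l$ by $d-l'$. We
may therefore assume that $l \leq d/2$.

Let $l+e \leq j \leq s-1$, and set $\sigma = \tau_{j-l}$, $b = \tau_{j-l+d}$ and $y' = y_j^\sigma$. The element
$\sigma$ commutes with $\tau_j,\ldots,\tau_{s-1}$. Hence $\tau_j$ inverts $y'$, and $y'$ centralizes
$\tau_{j+1},\ldots,\tau_{s-1}$. The element $b$ commutes with $\tau_j$ and with $y_j$. The commutator $[\sigma,b]$ lies
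in $\tau_j\la\tau_{j+1},\ldots,\tau_{j+l'-l}\ra$, so it inverts $y_j$ and commutes with $\sigma$. Consequently
$$
 y'^{\,b} = y_j^{\,b\sigma[\sigma,b]} = y'^{-1}.
$$
We can thus use $\la y_j,y'\ra$ in place of $\la y_j\ra$, and by Lemma~\ref{le:twolines} this replaces a factor
$\omega$ in~\eqref{eq:basic} by $\max\{\omega,\omega^{3/2}/2\}$. There are $d-l \geq d/2 \geq s/3$ such indices $j$.
Hence $n \geq 2^{-2s/3}\omega^s(\sqrt\omega/2)^{s/3} = (\omega^{7/6}/2)^s$.

(iii) Let $z_j \in \la y_j\ra$ have order $r_*$. We claim that the products $z_0^{i_0}\cdots z_{s-1}^{i_{s-1}}$ with
$i_0,\ldots,i_{s-1} \in \ZZ_{r_*}$ lie in different right cosets of $H$. Suppose that two of them lie in the same
coset, and let $j$ be the last position at which their exponents differ. Then $H$ contains an element $h = wzw'$ with
$1 \neq z \in \la z_j\ra$ and $w,w' \in \la z_0,\ldots,z_{j-1}\ra$. Since $w$ and $w'$ centralize $\tau_j$, the element
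$\tau_j\tau_j^h = (z^2)^{w'}$ of $H$ is nontrivial and of odd order, a contradiction.
\end{proof}

\section{Odd radius and abelian stabilizers}
\label{sec:abelian}

Throughout this section and the next one $r$ is odd, and $p$ is its smallest prime divisor. The advantage of odd
radius is that $H$ and $H^g$ are conjugate in $L$. This allows us to replace $g$ by an element normalizing $H$. Let
$U$ be the subgroup of order $r$ in $\la u\ra$, so that $L = KU\la\tau_0\ra$, and let $V = [K,U]$.

\begin{lemma}
\label{le:setup}
There is a generator $x$ of $U$ such that $\varphi = gx^{-1}$ normalizes $H$. Moreover, the following hold.
\begin{itemize}\itemsep = 0pt
\item[(i)] $G = \la H,U,\varphi\ra$. Hence a normal subgroup of $H$ which is normalized by $U$ and $\varphi$ is trivial.
\item[(ii)] If $H$ is abelian, then $V = 1$ and $H$ is elementary abelian.
\item[(iii)] If $H$ is nonabelian, then $V \cong \ZZ_2^2$ is central in $K$, and $U$ induces a group of order $3$
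on $V$. In particular, $3$ divides $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the generator $x$ of $U$ with $x^2 \in uK$. Then $\tau_0^x = \tau_0x^2 \in \tau_sK$, and so $H^x = H^g$. This
proves the first claim, and (i) follows from $g = \varphi x$.

If $H$ is abelian, then $V = 1$. Conversely, if $V = 1$, then the Frattini subgroup of $H$ lies in $K$ and is
centralized by $U$. By (i) it is trivial, and so $H$ is elementary abelian. Finally, suppose that $V \neq 1$. By
Lemma~\ref{le:action} the group $V$ is central in $K$ and has order at most $4$. Since the action of $U$ on $K$ is
coprime, $[V,U] = V$, and (iii) follows.
\end{proof}

From now on a subscript $i \in \ZZ$ on a subgroup or an element denotes its conjugate under $\varphi^i$. For instance,
$U_i = U^{\varphi^i}$ and $K_i = K^{\varphi^i}$. We shall twice use the following observation.

\begin{itemize}
\item[$(*)$] Let $E$ be a $\varphi$-invariant elementary abelian $2$-group of rank $z$, and let $\chi_i$, $i \in \ZZ$,
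be the translates under $\varphi^i$ of a linear form on $E$. If the kernels of the $\chi_i$ intersect trivially, then
$\chi_1,\ldots,\chi_z$ is a basis of the dual of $E$.
\end{itemize}

Indeed, as soon as $\chi_{k+1}$ lies in the span of $\chi_1,\ldots,\chi_k$, this span is $\varphi$-invariant and so
contains every $\chi_i$.

The key to the abelian case is the next lemma, which we prove by a geometric argument.

\begin{lemma}
\label{le:geometry}
Let $A$ and $B$ be cyclic subgroups of order $r$ of a group, and suppose that $[A,B] \neq 1$. Let $a$ be an involution
centralizing $A$ and inverting $B$, and let $b$ be an involution inverting $A$ and centralizing $B$. Then
$|a^{\la A,B\ra}| \geq rp$.
\end{lemma}

\begin{proof}
If an element $z \in A$ normalizes a subgroup of $B$, then it centralizes this subgroup, because
$\la z\ra = [\la z\ra,b]$ and $b$ centralizes $B$. Choose $z \in A$ whose image in $A/C_A(B)$ has prime order $q$. Let
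$B^* = C_B(z)$ and $k = |B:B^*|$, and note that $q \geq p$ and $k \geq p$.

Let $q \nmid i$. A cyclic group has at most one subgroup of each order, so $B\cap B^{z^i}$ is normalized by $z^i$. It is
therefore centralized by $z^i$ and by $z^q$, and hence equals $B^*$. Thus $B,B^z,\ldots,B^{z^{q-1}}$ pairwise
intersect in $B^*$.

Let $X = \la z,B\ra$. The group $B^*$ is central in $X$ and is inverted by $a$, and so $a^X$ is a union of cosets of
$B^*$. We pass to the quotient $X\la a\ra/B^*$ without changing notation. Now $B$ has order $k$, its $q$ conjugates
under $\la z\ra$ pairwise intersect trivially, and we have to show that $|a^X| \geq pk$.

Call the elements of $a^X$ {\em points} and the $X$-conjugates of the set $aB$ {\em lines}. Each line has $k$ points,
and the $q$ lines $aB^{z^i}$ cover $1+q(k-1)$ points. If $q \geq p+2$, this number is at least
$pk+2k-p-1 \geq pk$. We may thus assume that $q = p$. Suppose that $|a^X| < pk$. Then the set $E$ of points on none of
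the lines $aB^{z^i}$ has at most $p-2$ elements. \smallskip

\noindent{\sc Claim 1:} Each point lies on exactly $p$ lines, two lines share at most one point, and each point is
collinear with all but at most $p-2$ of the other points.\\
By transitivity it suffices to show that the $aB^{z^i}$ are the only lines through $a$. Any line through $a$ has the
form $aB'$ with $B'$ conjugate to $B$. If $B'$ is none of the $B^{z^i}$, then $ay \in E$ for each generator $y$ of $B'$.
But $B'$ has at least $p-1$ generators. \smallskip

The involution $a$ acts on the points and lines by conjugation. It fixes each line through $a$ and moves every point
of such a line other than $a$. \smallskip

\noindent{\sc Claim 2:} The involution $a$ fixes no line that misses $a$, and no point other than $a$.\\
A line $\ell$ missing $a$ has $k > |E|$ points, so it contains a point $\pi$ collinear with $a$. If $\ell^a = \ell$, then
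$\pi$ and $\pi^a$ are distinct points lying both on $\ell$ and on a line through $a$, contrary to Claim~1. A fixed point
other than $a$ would lie in $E$. As $p$ is odd, one of the $p$ lines through it would be fixed, which we have just
excluded. \smallskip

Now let $\pi \neq a$ be a point of $aB$. The other $p-1$ lines through $\pi$ are disjoint apart from $\pi$, and they
contain neither $a$ nor $\pi^a$. By Claim~1 one of them, say $\ell$, consists of points collinear with $\pi^a$. Its
$k \geq p$ points lie on distinct lines through $\pi^a$, so every line through $\pi^a$ meets $\ell$. In particular,
$\ell^a$ meets $\ell$. Since $\ell^a \neq \ell$, these two lines meet in a single point. This point is fixed by $a$, which
contradicts Claim~2.
\end{proof}

\begin{theorem}
\label{the:abelian}
Under Assumption~\ref{as:1} suppose that $r$ is odd and that $H$ is abelian, as is always the case when $3 \nmid r$.
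Let $p$ be the smallest prime divisor of $r$. Then at least one of the following holds.
\begin{itemize}\itemsep = 0pt
\item[(i)] As an oriented graph, $\G \cong \TCPM(m,t,r;\lambda)$ for some $m$, $\lambda$ and $t \geq s$.
\item[(ii)] $n \geq (r\sqrt p)^s$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:setup} the group $H$ is elementary abelian, and each $U_i$ is centralized by $K_i$ and inverted by
every element of $H\setminus K_i$. Let $\chi_i$ be the linear form on $H$ with kernel $K_i$. The intersection of all the
$K_i$ is trivial by Lemma~\ref{le:setup}(i). Hence $\chi_1,\ldots,\chi_s$ is a basis by $(*)$. Let $h_1,\ldots,h_s$ be the
dual basis of $H$. \smallskip

\noindent{\sc Case 1:} Some two of the groups $U_i$ do not commute.\\
Let $\mu$ be the least positive integer with $[U_0,U_\mu] \neq 1$. Let $G^{(k)} = \la H,U_1,\ldots,U_k\ra$, so that
$G^{(0)} = H$.

For $1 \leq k \leq s$ the element $h_k$ is central in $G^{(k-1)}$ and inverts $U_k$. The index $|G^{(k)}:G^{(k-1)}|$ is at
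least the size of the class of $h_k$ in $G^{(k)}$, and so it is at least $r$. If $\mu < k \leq s$, then this index is even
at least $rp$, by Lemma~\ref{le:geometry} applied with $A = U_{k-\mu}$, $B = U_k$, $a = h_k$ and $b = h_{k-\mu}$.

For $s < k \leq 2\mu$ the group $U_{k-\mu}$ commutes with $U_1,\ldots,U_{k-1}$, and so it is normalized by $G^{(k-1)}$. It
is not normalized by $U_k$. Otherwise $HU_k$ would induce an abelian group of automorphisms on it, and $U_k = [U_k,H]$
would centralize it. Hence $|G^{(k)}:G^{(k-1)}| \geq p$.

Altogether $n \geq r^sp^\nu$, where $\nu = \max\{s-\mu,0\}+\max\{2\mu-s,0\}$. For $\mu \leq s/2$ we have
$\nu = s-\mu$, and for $\mu > s/2$ we have $\nu \geq \mu$. Thus $\nu \geq s/2$, and (ii) holds. \smallskip

\noindent{\sc Case 2:} The groups $U_i$ commute pairwise.\\
They generate an abelian normal subgroup $N$ of $G$ of exponent $r$. Let $t$ be the period of the sequence $(\chi_i)$, so
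that $\chi_0,\ldots,\chi_{t-1}$ are distinct and $t \geq s$. Let $N_0$ be generated by the $U_i$ with $t \mid i$. The group
$H$ acts on $N_j$ through the character $(-1)^{\chi_j}$, and so $N = N_0\times\cdots\times N_{t-1}$ and $C_N(H) = 1$. If
$N_0 \neq U$, then $|N_0| \geq rp$ and $n \geq |N| \geq (rp)^t$, so (ii) holds.

We may thus assume that $N_0 = U$. Then $x_0,\ldots,x_{t-1}$ is a basis of $N \cong \ZZ_r^t$, and $x_t = x^\lambda$ for some
$\lambda \in \ZZ_r^*$. It follows that $x_i = x_{i\bmod t}^{\lambda^{\lfloor i/t\rfloor}}$ for all $i$.

Let $Q = \la H,\varphi\ra$. Then $G = QN$. Since $Q$ normalizes $H$, the group $Q\cap N$ centralizes $H$ and is therefore
trivial. If $j = |Q:H|$, then $\varphi^j \in H$ fixes each $\chi_i$ and maps $x$ to $x^{\pm1}$. Hence $j = mt$ for some $m$,
and $\lambda^m = \pm1$. The vertices of $\G$ are the distinct cosets $H\varphi^iw$ with $i \in \ZZ_{mt}$ and $w \in N$. For
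$h \in H$ we have $Hgh = H\varphi xh = H\varphi x^{\pm1}$, so the out-neighbors of $H\varphi^iw$ are the two cosets
$H\varphi^{i+1}x_i^{\pm1}w$. This is the rule from Construction~\ref{con:TCPM}, and so (i) holds.
\end{proof}

By Proposition~\ref{pro:examples}(ii) there is no odd $r$ for which the base $r\sqrt p$ can be increased.

\section{Odd radius and nonabelian stabilizers}
\label{sec:nonabelian}

In this section $r$ is odd and $H$ is nonabelian. By Lemma~\ref{le:setup} we can write $r = 3\rho$. Let
$$
 R = VU,\qquad C = C_K(U),\qquad B = C_U(V).
$$
Then $R$ is a normal subgroup of $L$ of order $4r$, and $L = HR$. Coprime action gives $K = V\times C$. The group $C$ is
normal in $H$ and centralizes $R$. The group $B$ has order $\rho$, is centralized by $K$ and $R$, and is inverted by every
element of $H\setminus K$.

The group $L$ induces the symmetric group of degree $3$ on $V\setminus\{1\}$, with the elements of $H\setminus K$ acting as
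a transposition. Hence $C_H(V) = K$ and $[V,H] = \la c\ra$ for an involution $c \in Z(H)$. Moreover, $H/C \cong D_8$. By
Lemma~\ref{le:setup}(i) the intersection of all the $C_i$ is trivial.

An involution $h \in H\setminus K$ inverts $R/V$, and so $C_R(h) = \la c\ra$. This has the following consequence.

\begin{itemize}
\item[$(**)$] The class $h^R$ is contained in $hR$ and has $2r$ elements, two above each of the $r$ reflections of $L/K$.
The two in $hK$ are $h$ and $hc$. Each of the three transpositions of $V\setminus\{1\}$ is induced by $2\rho$ elements of
$h^R$.
\end{itemize}

We first determine $H$. Decompositions of this kind go back to Sims~\cite{Sim67} and Glauberman~\cite{Gla71}. We give a
proof because we need to know how the groups $R_i$ fit into the decomposition. Say that $i$ and $j$ are {\em linked} if
$[V_i,V_j] \neq 1$, and let $Z = Z(H)$.

\begin{lemma}
\label{le:structure}
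There is a positive integer $f$ such that $H \cong D_8^f\times\ZZ_2^{s-3f}$ and the following hold.
\begin{itemize}\itemsep = 0pt
\item[(i)] The integers $i$ and $j$ are linked if and only if $j \equiv i+f \pmod{2f}$, and in this case
$V_i\cap V_j = \la c_i\ra = \la c_j\ra$.
\item[(ii)] $Z = K_1\cap\cdots\cap K_{2f}$ is elementary abelian of rank $z = s-2f$, and it lies in every $K_i$.
\item[(iii)] If $j \not\equiv i \pmod f$, then $c_j \in C_i$.
\item[(iv)] $Z\cap C_i$ is the kernel of a linear form $\psi_i$ on $Z$ with $\psi_i(c_i) = 1$, and $\psi_1,\ldots,\psi_z$ is a
basis of the dual of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
If no two integers were linked, the group generated by all the $V_i$ would lie between $V$ and $K$. It would then be
normalized by $U$, contrary to Lemma~\ref{le:setup}(i). Hence every integer is linked to some other one.

Let $i$ and $j$ be linked. Then $[V_i,V_j] \leq [V_i,H]\cap[V_j,H]$, and so $c_i = c_j$ and $D = V_iV_j \cong D_8$. The normal
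subgroup $D\cap C_i$ of $D$ does not contain the center $\la c_i\ra$, and so it is trivial. Comparing orders we get
$H = D\times C_i$. It follows that $K_j = C_H(V_j) = V_jC_i$. Thus $K_j/C_i$ is the unique subgroup of $H/C_i \cong D_8$ which is
isomorphic to $\ZZ_2^2$ and different from $K_i/C_i$. In particular, $K_j$ is the same for all $j$ linked to $i$.

Conversely, whether $j$ is linked to $i$ depends only on $K_j = C_H(V_j)$. Being linked therefore defines a fixed-point-free
involution on the set of subgroups $K_i$. This involution commutes with the cyclic permutation induced by $\varphi$. Hence
the set has an even number $2f$ of elements, and (i) holds.

Let $D^{(j)} = V_jV_{j+f}$. If $j \not\equiv i \pmod f$, then $D^{(j)} \leq K_i$. As $K_i/C_i$ is abelian, $c_j \in C_i$, which is
(iii). Since $c_i \notin C_i$, the elements $c_1,\ldots,c_f$ are independent. So the pairwise commuting groups
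$D^{(1)},\ldots,D^{(f)}$ generate their direct product $P$.

The group $Z^* = K_1\cap\cdots\cap K_{2f}$ is the centralizer of $P$ in $H$. It has index at most $4^f$ in $H$, while
$|P:P\cap Z^*| = 4^f$. Thus $H = PZ^*$. The squares of the elements of $Z^*$ lie in every $C_i$, so $Z^*$ is elementary
abelian. Hence $Z^* = Z$, which gives (ii) and the structure of $H$. Finally, $Z \leq K_i\cap K_{i+f} = \la c_i\ra\times C_i$,
and (iv) follows from $(*)$.
\end{proof}

An element $\zeta \in Z$ with $\psi_i(\zeta) = 0$ centralizes $L_i = HR_i$. If $\psi_i(\zeta) = 1$, then $\zeta c_i \in C_i$, and so
\begin{equation}
\label{eq:three}
 \zeta^{R_i} = \{\zeta,\ \zeta w,\ \zeta wc_i\},\quad\text{where } w \in V_i\setminus\la c_i\ra .
\end{equation}
For $\rho = 1$ the first two bounds of the next lemma are $21$ and $15$. These are the numbers of flags of the Fano plane
and of points of the generalized quadrangle of order $2$, and the proof imitates the way these numbers are counted.

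\begin{lemma}
\label{le:classes}
Let $i$ and $j$ be linked and let $Y = \la R_i,R_j\ra$.
\begin{itemize}\itemsep = 0pt
\item[(i)] $|c_i^Y| \geq 12\rho^2+6\rho+3$.
\item[(ii)] If $\zeta \in Z$ satisfies $\psi_i(\zeta) = 1$ and $\psi_j(\zeta) = 0$, then $|\zeta^Y| \geq 8\rho^2+6\rho+1$.
\item[(iii)] If $\eta \in Z$ satisfies $\psi_j(\eta) = 1$, then $|\eta^{\la R_j,B_i\ra}| \geq 6\rho-3$.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout the proof we write $c$ for $c_i = c_j$.

(i) The class $c^Y$ contains all the involutions of $V_i$ and of $V_j$. Fix $w \in V_i\setminus\la c\ra$ and
$w' \in V_j\setminus\la c\ra$. Within $L_i$ the class contains the three involutions of $V_i$ and, by $(**)$, the $2r$ elements
of $w'^{R_i}$, which lie outside $K_i$.

Let $\Omega$ be the set of elements of $w^{R_j}$ that do not commute with $c$. By $(**)$ it has $4\rho$ elements. For
$\pi \in \Omega$ we have $c^\pi \in V_j\setminus\la c\ra \subseteq w'K_i$. Thus $\pi$ does not normalize $V_i$, and so
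$\pi \notin L_i$.

We claim that the $r$ sets $\Omega^y$ with $y \in U_i$ are pairwise disjoint. Suppose that $\pi \in \Omega\cap\Omega^y$. The
abelian group $V_i^\pi$ then contains $c^\pi \in w'K_i$ and $(c^y)^\pi \in w'^{\,y}K_i$. As $r$ is odd, distinct reflections of
$L_i/K_i$ do not commute, and so $y = 1$. Hence $|c^Y| \geq 3+2r+4\rho r$, as claimed.

(ii) By~\eqref{eq:three} some $y \in U_i$ cyclically permutes three elements $\zeta$, $\zeta' = \zeta^y$ and
$\zeta'' = \zeta'^{\,y} = \zeta'c$. Here $\zeta'$ is an involution in $H\setminus K_j$. By $(**)$ the set $S = \zeta'^{R_j}$ has $2r$
elements and contains $\zeta''$. It does not contain $\zeta$, and its elements commute with $\zeta$. It thus suffices to find
$8\rho^2$ elements of $\zeta^Y$ that do not commute with $\zeta$.

The elements of $S^y$ commute with $\zeta'$. Among them are $\zeta''$ and $\zeta = \zeta''c^y$, which induce the same transposition
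on $V_j^y$. Let $\Omega$ consist of the $4\rho$ elements of $S^y$ that induce one of the other two transpositions. No
$\pi \in \Omega$ commutes with $\zeta$ or with $\zeta''$. The product $\pi\zeta''$ lies in $R_j^y$ and fixes no involution of
$V_j^y$. As its $r$-th power lies in $V_j^y$, it has odd order. Therefore $\zeta'' \in \la\pi,\pi^{\zeta''}\ra$.

For each $\sigma \in S$ choose an element of $R_j$ conjugating $\zeta'$ to $\sigma$, and let $\Omega_\sigma$ and $\sigma^*$ be the
images of $\Omega$ and $\zeta''$ under it. Then $\sigma^*$ is the other element of $S$ in $\sigma K_j$. Each
$\pi \in \Omega_\sigma$ commutes with $\sigma$, commutes neither with $\zeta$ nor with $\sigma^*$, and satisfies
$\sigma^* \in \la\pi,\pi^{\sigma^*}\ra$. Recall that $\sigma^*$ inverts $B_j$. An element of $B_j$ commuting with $\pi$ therefore
also commutes with $\pi^{\sigma^*}$, hence with $\sigma^*$, and so it is trivial.

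Suppose that $\pi \in \Omega_{\sigma}\cap\Omega_{\sigma'}$, where $\sigma$ and $\sigma'$ are distinct and lie in the same coset of
$V_j\times B_j$. Then $\pi$ commutes with $\sigma\sigma'$, and hence with the $B_j$-component of this element. This component is
thus trivial, which forces $\sigma' = \sigma^*$. But $\pi$ commutes with $\sigma'$ and not with $\sigma^*$, a contradiction.

Since $S$ lies in the union of three cosets of $V_j\times B_j$, no element belongs to more than three of the sets
$\Omega_\sigma$. Their union therefore has at least $2r\cdot4\rho/3 = 8\rho^2$ elements.

(iii) By~\eqref{eq:three} the class $\eta^{R_j}$ consists of three commuting involutions $\eta^{(k)} = \eta^{y^k}$,
$k \in \{0,1,2\}$, where $y \in U_j$. The element $\eta$ centralizes $B_i$, while the other two lie in $H\setminus K_i$ and invert
it. Hence $B^{(k)} = B_i^{y^k}$ is centralized by $\eta^{(k)}$ and inverted by the other two involutions.

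For $l \neq k$ and $1 \neq b \in B^{(k)}$ the element $\eta^{(l)}b$ belongs to the class in question. It commutes with $\eta^{(k)}$
and with neither of the other two involutions, so it determines $k$. As $B^{(k)}$ has odd order, it also determines $l$ and $b$.
We have thus found $3+6(\rho-1)$ distinct conjugates of $\eta$.
\end{proof}

\begin{theorem}
\label{the:nonabelian}
Under Assumption~\ref{as:1} suppose that $r$ is odd and that $H$ is nonabelian. Then $3$ divides $r$, and
$H \cong D_8^f\times\ZZ_2^{s-3f}$ for some $f \geq 1$. Moreover, $n \geq 45^{s/4}$ if $r = 3$, $n \geq (7r/6)^s$ if $r \geq 9$, and
$n > sr^s$ if $r \geq 21$.
\end{theorem}

\begin{proof}
Only the inequalities remain to be proved. We first show that
\begin{equation}
\label{eq:centralizer}
 |C_G(Z)| \geq 2^s\rho^{2f}.
\end{equation}
For $0 \leq k \leq 2f$ the group $G^{(k)} = \la H,B_1,\ldots,B_k\ra$ centralizes $Z$ and normalizes
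$M^{(k)} = H\cap K_1\cap\cdots\cap K_k$. If $k < 2f$, then by Lemma~\ref{le:structure}(ii) some $h \in M^{(k)}$ is not in
$K_{k+1}$. For $1 \neq b \in B_{k+1}$ we have $h^b = hb^2 \notin H$. Hence $B_{k+1}\cap G^{(k)} = 1$ and
$|G^{(k+1)}:G^{(k)}| \geq \rho$, which proves~\eqref{eq:centralizer}.

Let $\zeta^{(1)},\ldots,\zeta^{(z)}$ be the basis of $Z$ dual to $\psi_1,\ldots,\psi_z$, and note that $z \geq f$. We apply
Lemma~\ref{le:chain} to the following sequence of elements of $Z$.
\begin{itemize}\itemsep = 0pt
\item[(a)] If $z < 2f$, we start with the elements $c_j$ for $z-f < j \leq f$, using the subgroup $\la R_j,R_{j+f}\ra$ for $c_j$.
\item[(b)] If $z > 2f$, we start instead with the elements $\zeta^{(j)}$ for $j = z,z-1,\ldots,2f+1$, using the subgroup
$\la R_j,R_{j-f}\ra$ for $\zeta^{(j)}$.
\item[(c)] Then, for each $j$ with $1 \leq j \leq \min\{z-f,f\}$, we take $\zeta^{(j)}$ with the subgroup $\la R_j,R_{j+f}\ra$,
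followed by $\zeta^{(j+f)}$ with the subgroup $\la R_{j+f},B_j\ra$.
\end{itemize}
Each of these subgroups centralizes all the preceding elements. Indeed, $R_i$ centralizes $c_j$ for $j \not\equiv i \pmod f$, it
centralizes $\zeta^{(j)}$ for $j \neq i$ provided that $1 \leq i \leq z$, and each $B_i$ centralizes $Z$.

Let $k_a$, $k_b$ and $k_c$ be the numbers of indices $j$ in (a), (b) and (c). Then $k_a+k_c = f$ and
$3k_a+k_b+4k_c = 2f+z = s$. Lemma~\ref{le:classes} and~\eqref{eq:centralizer} give
$n \geq \alpha^{k_a}\beta^{k_b}\gamma^{k_c}$, where
$$
 \alpha = \rho^2(12\rho^2+6\rho+3),\qquad \beta = 8\rho^2+6\rho+1,\qquad \gamma = \rho^2(6\rho-3)\beta .
$$
In particular, $n^{1/s} \geq \min\{\alpha^{1/3},\beta,\gamma^{1/4}\}$.

For $\rho = 1$ we have $(\alpha,\beta,\gamma) = (21,15,45)$, and the minimum is $45^{1/4}$. For $\rho \geq 3$ we have
$\alpha \geq 43\rho^3$, $\beta \geq 8\rho$ and $\gamma \geq 151\rho^4$. As $(7/2)^3 < 43$ and $(7/2)^4 < 151$, the minimum is at least
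$7\rho/2 = 7r/6$. For $\rho \geq 7$ we have $\alpha > 3r^3$, $\beta > 2r$ and $\gamma > 4r^4$. A product of integers greater than $1$
is at least their sum, and so $n > 3^{k_a}2^{k_b}4^{k_c}r^s \geq sr^s$.
\end{proof}

\section{The main results and concluding remarks}
\label{sec:main}

Since $\sqrt p > 7/6$, Theorems~\ref{the:abelian} and~\ref{the:nonabelian} combine to give the following description of the
graphs of odd radius with large vertex-stabilizers.

\begin{theorem}
\label{the:main}
Let $\G$ be a connected tetravalent $G$-half-arc-transitive graph of odd $G$-radius $r \geq 5$, and let the vertex-stabilizers in
$G$ have order $2^s$, where $s \geq 2$. If $\G$ has fewer than $(7r/6)^s$ vertices, then the stabilizers are elementary abelian and
$\G \cong \TCPM(m,t,r;\lambda)$ for some $m$, $\lambda$ and $t \geq s$.
\end{theorem}

\begin{corollary}
\label{cor:smallest}
Let $r \geq 5$ be odd and let $s \geq 2$. If $r \in \{9,15\}$, assume in addition that $s \geq 20$. Then the smallest order of a
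connected tetravalent graph admitting a half-arc-transitive group with radius $r$ and vertex-stabilizers of order $2^s$ is $sr^s$.
The only such graph of this order is $\CPM(1,s,r;1)$.
\end{corollary}

\begin{proof}
The graph $\CPM(1,s,r;1)$ has the required parameters. Suppose that $n \leq sr^s$. We have $(7/6)^s > s$ for $s \geq 20$, so by
Theorem~\ref{the:nonabelian} the stabilizers are abelian. We also have $3^{s/2} > s$, so Theorem~\ref{the:abelian} gives
$\G \cong \TCPM(m,t,r;\lambda)$ with $t \geq s$. Now $mtr^t \leq sr^s$ forces $m = 1$ and $t = s$, and then $\lambda = \pm1$.
\end{proof}

For $r \geq 3$ let $\Lambda(r)$ be the infimum of $n^{1/s}$ over all pairs $(\G,G)$ of radius $r$ satisfying Assumption~\ref{as:1}.
In other words, $1/\log_2\Lambda(r)$ is the smallest exponent $\epsilon$ such that $|G_v| \leq n^\epsilon$ holds for all these pairs.

\begin{theorem}
\label{the:base}
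We have $\Lambda(3) = 45^{1/4}$, and $\Lambda(r) = r$ for each odd $r \geq 5$. If $r \geq 4$ is even, then
$r/20 \leq \Lambda(r) \leq r/2$, and $\Lambda(r) = r/2$ whenever $r \geq 12^7$ or $\gcd(r/2,6) = 1$.
\end{theorem}

\begin{proof}
The upper bounds follow by letting $s$ grow in Proposition~\ref{pro:examples}(i), in the graphs $\CPM(1,s,r;1)$ and in
Proposition~\ref{pro:examples}(iii). For odd $r$ the lower bounds follow from Theorem~\ref{the:general}(i) and
Theorem~\ref{the:nonabelian}, because $45^{1/4} < 3$. For even $r$ they follow from Theorem~\ref{the:general}, because
$(r/12)^{7/6} \geq r$ for $r \geq 12^7$.
\end{proof}

In particular, $|G_v| \leq n^{4/\log_245} < n^{0.73}$ whenever the radius is odd and $s \geq 2$, and the exponent $4/\log_245$ is best
possible.

\begin{remark}
All our lower bounds apply when $G = \Aut(\G)$, that is, to half-arc-transitive graphs. For odd $r \geq 7$ the base $r$ remains sharp
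in this smaller class. Indeed, let $m$ be the order of $2$ in $\ZZ_r^*$ and let $s \geq 2$ satisfy $s \equiv 1 \pmod m$. Then
$2^{2s} = 4 \neq \pm1$ in $\ZZ_r$. By~\cite[Theorem~8.3]{MikSpaWil} the graph $\CPM(m,s,r;2)$ is therefore half-arc-transitive with
vertex-stabilizers $\ZZ_2^s$, and its order is $msr^s$.
\end{remark}

We close with the cases that our methods leave open. The constant $12^7$ results from rough estimates in
Section~\ref{sec:general}, and by Theorem~\ref{the:general}(i) only nonabelian stabilizers are at issue. The radius $3$ shows,
however, that such stabilizers can lower the base when the radius is small.

\begin{question}
Is there an even $r$ with $\Lambda(r) < r/2$? In particular, what is $\Lambda(6)$?
\end{question}

It would also be of interest to remove the condition $s \geq 20$ from Corollary~\ref{cor:smallest}, and to find the exact width of the
gap in Theorem~\ref{the:main} when $3$ divides $r$. By Theorem~\ref{the:main} and Proposition~\ref{pro:examples}(ii), the best base
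for such a radius lies between $7r/6$ and $r\sqrt3$.

\end{document}
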